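# The Number of Field-Reachable Energy Minima and Hysteresis in the Zero Temperature Random Field Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero temperature Random Field Ising Model has exponentially many local energy minima, and their number has been used to locate its hysteresis loop. This paper counts the minima that can be produced from saturation by an arbitrary history of the uniform field. For the chain at every coupling, and for hypercubic lattices at sufficiently strong disorder, their number at magnetization $m$ is proved to be $\exp[(\Sigma(m)+o(1))\sqrt N]$, where $N$ is the number of spins. The function $\Sigma$ is positive inside the loop and zero on both branches, and its weak coupling form is obtained explicitly. At any coupling and on any regular graph, the reachable minima are an exponentially small fraction of all minima.

## 1. Introduction

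The Random Field Ising Model (RFIM) of Imry and Ma [1] has been a standard model of hysteresis since the work of Sethna et al. [2]. At zero temperature, a slowly varying field $h$ carries it from one local energy minimum to another. Likhachev [3] proposed to recover the hysteresis loop by counting these minima. To second order in the coupling $J$, he found that their mean number is $e^{\mu N}$, with

$$\mu=\tfrac12kJ^2m_0'(h)^2=2kJ^2P(-h)^2. \tag{1}$$

Here $k$ is the coordination number, $P$ is the density of the random fields, and $m_0$ is the magnetization at $J=0$. He identified the loop with the curve on which the exponent at fixed magnetization vanishes.

Detcheverry, Rosinberg and Tarjus [4] showed that the mean number overestimates the loop, and that for the chain the typical number gives it exactly. The typical number was then studied numerically [5] and to order $1/k$ on Bethe lattices [6]. All these counts include minima that no field history can produce.

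The reachable minima of the RFIM were examined in [7, 8], and the general structure of reachable states under return-point memory in [9]. They have been counted for the non-interacting Preisach model, where they correspond to the increasing subsequences of a permutation [10, 11]. Terzi and Mungan [10] mention the RFIM as a possible extension. The obstacle is that an interacting system has no fixed set of independent relays: which spins flip together, and at what field, depends on the history.

This paper carries out the count for the interacting model, without averaging the number of states and without expanding in $J$. There are three results.

1. At every coupling, the logarithm of the number of reachable minima is at least of order $\sqrt N$. It is $O(N\ln\ln N/\ln N)$ on any regular graph and $O(N^{(d+1)/(d+2)})$ in $d$ dimensions (Theorem 1).
2. Under an explicit non-percolation condition, this logarithm at fixed magnetization, divided by $\sqrt N$, has a deterministic limit. The limit is positive exactly inside the loop (Theorem 2).
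3. At weak coupling the limit is $\sqrt{\mu}$ times a universal function of the position within the loop (Theorem 3).

The main tool is a sharpening of the no-passing rule of [2, 12].

## 2. Reachable Energy Minima in RFIM

### 2.1 Stationary States and Field Histories

Consider spins $\sigma_i=\pm1$ on a $k$-regular graph with $N$ sites, where $k\ge2$ is fixed, and let

$$H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-\sum_i(h+\tau_i)\sigma_i,\qquad J>0. \tag{2}$$

The $\tau_i$ are independent, with a continuous and strictly positive density $P$. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$.

If the neighbours of $i$ sum to $s\in\{-k,-k+2,\dots,k\}$, the spin prefers to be up exactly when the field exceeds the *switching field*

$$\theta_{i,s}=-\tau_i-Js .$$

Almost surely these are distinct and differ from $h$. We may assume that the turning points of a history avoid them, since a turning point can be moved slightly without changing any state.

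A state is *stationary* if no spin is unstable. Let $Z(h)$ be the number of stationary states at field $h$. Let $R(h)$ be the number of those that are reached from saturation by some history of the field.

Identify a configuration with its set of up spins. Let $U_a\sigma$ be the smallest superset of $\sigma$ with no unstable down spin at field $a$. Let $D_b\sigma$ be the largest subset with no unstable up spin at field $b$. Both maps are idempotent, and increasing in $\sigma$ and in the field. Applied to a stationary state, they give the result of raising the field to $a$ or lowering it to $b$, whatever the order of the flips.

Suppose that $\sigma$ is stationary at $b$, and that the field then stays in $[b,a]$ and ends at $a$. No flip can take the state outside the interval from $\sigma$ to $U_a\sigma$, so it ends at $U_a\sigma$. This and its mirror image are return-point memory [2].

Keeping only the successive extrema, every history therefore reduces to

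$$B_0=\emptyset,\qquad A_j=U_{a_j}B_{j-1},\qquad B_j=D_{b_j}A_j,$$

$$a_1\ge\dots\ge a_n=h=b_n\ge\dots\ge b_1 .$$

Its *outcome* is $\sigma=A_n=B_n$. The set $A_j$ contains $B_j$ and has no unstable down spin at $a_{j+1}$, so $A_{j+1}\subseteq A_j$. Similarly $B_j\subseteq B_{j+1}$. Hence $B_j\subseteq\sigma\subseteq A_j$ for all $j$.

As in the Preisach model, describe the history by its *staircase*

$$\Pi=\{(a,b):\ a>h>b,\ \ a\le a_j\text{ and }b\le b_j\text{ for some }j\}.$$

This is a down-set for the coordinatewise order. For $a>h>b$,

$$(a,b)\in\Pi\ \Rightarrow\ D_bU_a\sigma\subseteq\sigma,\qquad\quad (a,b)\notin\Pi\ \Rightarrow\ U_aD_b\sigma\supseteq\sigma. \tag{3}$$

In the first case, $D_bU_a\sigma\subseteq D_{b_j}A_j=B_j\subseteq\sigma$. In the second, let $j$ be the last index with $a_j\ge a$, setting $a_0=\infty$ and $b_0=-\infty$. Then $b_j<b$ and $a_{j+1}<a$, so $U_aD_b\sigma\supseteq U_{a_{j+1}}B_j=A_{j+1}\supseteq\sigma$.

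### 2.2 Comparison of Two Magnetization Processes

Let $\sigma$ be stationary at $h$. For $i\notin\sigma$, let $\alpha_i(\sigma)$ be the field at which $i$ flips when the field is raised from $h$. For $i\in\sigma$, let $\beta_i(\sigma)$ be the field at which it flips when the field is lowered.

The spins with a common value form an *avalanche* of $\sigma$. That value is a switching field of one of them, the *trigger*. Every other member flips after a neighbouring member, so an avalanche is connected. Different avalanches of $\sigma$ are disjoint.

Now let $\sigma,\sigma'$ be the outcomes of $\Pi,\Pi'$, with $\sigma\not\subseteq\sigma'$. Choose $i\in\sigma\setminus\sigma'$ to maximize the width $\alpha_i(\sigma')-\beta_i(\sigma)$. Call

$$z(\sigma,\sigma')=(\alpha,\beta)=(\alpha_i(\sigma'),\beta_i(\sigma))$$

the *widest point* of the pair. Superscripts $\pm$ will denote fields just above and just below a value.

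By maximality, any $l\in\sigma\setminus\sigma'$ with $\beta_l(\sigma)\le\beta$ has $\alpha_l(\sigma')\le\alpha$. The same holds with strict inequalities. Thus

$$D_{\beta^+}\sigma\subseteq U_{\alpha^+}\sigma',\qquad D_{\beta^-}\sigma\subseteq U_{\alpha^-}\sigma'.$$

If $z\in\Pi'$, the first inclusion and (3) give

$$i\in D_{\beta^+}\sigma\subseteq D_{\beta^+}U_{\alpha^+}\sigma'\subseteq\sigma'.$$

If $z\notin\Pi$, the second inclusion and (3) give

$$i\in\sigma\subseteq U_{\alpha^-}D_{\beta^-}\sigma\subseteq U_{\alpha^-}\sigma'.$$

Both conclusions are false, which proves the following.

**Lemma 1.** *If $\sigma\not\subseteq\sigma'$, then $z(\sigma,\sigma')\in\Pi\setminus\Pi'$.*

In particular, the outcome is increasing in $\Pi$.

A spin that differs in two states stationary at $h$ has all its switching fields within $2kJ$ of $h$. The outcome therefore depends only on the part of $\Pi$ in the square

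$$S=(h,h+2kJ)\times(h-2kJ,h).$$

### 2.3 Active Clusters and Dimers

Call a site *active* if $|\tau_i+h|<3kJ$, and let $p$ be the probability of this event.

Clipping all $a_j,b_j$ to $[h-2kJ,h+2kJ]$ does not change $\Pi\cap S$. In the clipped history, each inactive spin takes the sign of $\tau_i+h$ in the first sweep and keeps it. The connected *clusters* of active sites thus evolve separately, and Lemma 1 applies to each of them.

A cluster of one site has a single stationary state. For a cluster of two sites, let $g_1,g_2$ be the fields $\tau_i+h$ plus the contributions of the inactive neighbours. A mixed state requires $|g_1-g_2|>2J$, and when stationary it is the only stationary state. So there are two stationary states exactly when $|g_1|,|g_2|<J$.

Such a *dimer* flips as a unit, upwards at $\alpha=h+J-\max g_i$ and downwards at $\beta=h-J-\min g_i$. By Lemma 1, it ends up exactly when $(\alpha,\beta)\in\Pi$.

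The map $(g_1,g_2)\mapsto(\alpha,\beta)$ is two-to-one, with unit Jacobian, onto the triangle

$$\Delta=\{a>h>b,\ a-b<2J\}.$$

There are $k/2$ edges per site. Hence the density per site of dimer points is bounded below on $\Delta$ for every $J$. As $J\to0$ it equals, uniformly on $\Delta$,

$$\rho_0(1+o(1)),\qquad \rho_0=kP(-h)^2=\mu/(2J^2). \tag{4}$$

## 3. Analytic Counting of the Reachable Minima

### 3.1 General Bounds

A *point* will mean a pair $(\theta_{u,s},\theta_{v,s'})$, with *first site* $u$ and *second site* $v$. It is *diagonal* if $u=v$.

An *antichain* is a set of pairwise incomparable points. The trace of a staircase on a finite set of points is determined by its maximal elements. So the number of traces is at most the number of antichains.

We use the following theorem of Lifschitz and Pittel [13]. For $n$ independent uniform points in a rectangle, the number $I_n$ of antichains, equivalently of increasing subsequences of a random permutation, satisfies

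$$n^{-1/2}\ln I_n\to\gamma\ \text{ in probability},\qquad 2\ln2\le\gamma\le2. \tag{5}$$

Our points share coordinates, so a further estimate is needed. Give each label $(u,s;v,s')$ a deterministic weight $\omega\in[0,1]$, and let $Q$ be the total weight of the non-diagonal labels. Let $\mathcal A$ be the sum, over antichains, of the product of their weights.

Split an antichain into $(k+1)^2$ classes according to $(s,s')$. The diagonal points of one class are mutually comparable, so at most one of them occurs. In the rest of the class, each site occurs at most once as a first site and at most once as a second site. The pairs $(u,v)$ thus form paths and cycles, and split into three matchings.

A given matching of $n$ labels involves $2n$ distinct sites. If its first sites have a common law, or its second sites do, it is an antichain with probability $1/n!$. The weighted number of such matchings in one class therefore has mean at most

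$$\sum_n\frac{Q^n}{(n!)^2}\le e^{2\sqrt Q}.$$

By Markov's inequality it is at most $Ne^{2\sqrt Q}$, except with probability $1/N$. Multiplying over matchings and classes gives the estimate.

**Lemma 2.** *Let the $\tau_i$ be independent and have densities. Suppose that in each class, among the labels of positive weight, all first sites or all second sites have the same law. Then, with probability at least $1-(k+1)^2/N$,*

$$\ln\mathcal A\le(k+1)^2\big[6\sqrt Q+4\ln(N+1)\big].$$

We now encode the reachable states. For each reachable $\sigma$, fix a staircase $\Pi$ that produces it. Define two antichains of points in the quadrant $a>h>b$.

- $\mathcal I(\sigma)$ consists of the maximal elements among the points of $\Pi$ whose second coordinate is the field of a downward avalanche $Y$ of $\sigma$, and for which $\operatorname{dist}(u,v)\le2|Y|$.
- $\mathcal O(\sigma)$ consists of the minimal elements among the points outside $\Pi$ whose first coordinate is the field of an upward avalanche $X$ of $\sigma$, and for which $\operatorname{dist}(u,v)\le2|X|$.

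This code is injective. Suppose that $\sigma\not\subseteq\sigma'$ have the same code, and let $z=z(\sigma,\sigma')$. Its sites are the triggers of an upward avalanche $X$ of $\sigma'$ and a downward avalanche $Y$ of $\sigma$. These avalanches share a spin, so the sites are at distance at most $2\max(|X|,|Y|)$.

If $|Y|\ge|X|$, then $z$ lies below an element of $\mathcal I(\sigma)=\mathcal I(\sigma')$, so $z\in\Pi'$. Otherwise $z$ lies above an element of $\mathcal O(\sigma')=\mathcal O(\sigma)$, so $z\notin\Pi$. Either case contradicts Lemma 1.

Different points of one antichain belong to different avalanches, which are disjoint. So the distances $\operatorname{dist}(u,v)$ in either antichain sum to at most $2N$. Taking $\omega=e^{-\lambda\operatorname{dist}(u,v)}$ with $\lambda>0$, we get $R(h)\le(e^{2\lambda N}\mathcal A)^2$. By Lemma 2, w.h.p.

$$\ln R(h)=O\Big(\lambda N+\Big[\sum_{u,v}e^{-\lambda\operatorname{dist}(u,v)}\Big]^{1/2}+\ln N\Big). \tag{6}$$

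On the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, the sum is at most $N(3/\lambda)^d$ for $\lambda\le1$. There we choose $\lambda=N^{-1/(d+2)}$.

On a general graph, put $r=\ln N/(2\ln k)$. At most $k\sqrt N$ sites lie within distance $r$ of a given site, so the sum is at most $kN^{3/2}+N^2e^{-\lambda r}$. There we choose $\lambda=2\ln\ln N/r$.

For lower bounds, select a positive fraction of the edges with disjoint closed neighbourhoods. These are dimers independently, each with probability bounded below. Every dimer can be set either way in any stationary state, so $Z(h)$ is exponentially large. The dimer points include a linear number of independent uniform points in a square inside $\Delta$. By (5), these have $e^{c\sqrt N}$ antichains for some $c>0$, and each antichain gives a different outcome. We have proved the following.

**Theorem 1.** *For all $J>0$ and $h$, on any sequence of $k$-regular graphs, w.h.p.*

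$$\ln Z(h)\ge c_1N,\qquad c_1\sqrt N\le\ln R(h)\le c_2\,\frac{N\ln\ln N}{\ln N}.$$

*On the $d$-dimensional periodic lattice, the upper bound improves to $c_2N^{(d+1)/(d+2)}$. Here $c_1>0$, and $c_2$ depends only on $k$.*

### 3.2 The Thermodynamic Limit

From now on the graph is $(\mathbb Z/L\mathbb Z)^d$, with $k=2d$. We assume

$$p<p_c, \tag{7}$$

where $p_c$ is the site percolation threshold of $\mathbb Z^d$. This holds for every $J$ when $d=1$. In any dimension it holds if the disorder is strong enough relative to $J$, or if $|h|$ is large.

Under (7), cluster sizes on $\mathbb Z^d$ have exponential tails [14], so their moments on the torus are bounded uniformly in $N$. By truncation and Chebyshev's inequality, each of the cluster sums below, divided by $N$, converges in probability to a constant. Given the active set, the active fields are independent with bounded density.

The *points of a cluster* $C$ are the points in $S$ with both sites in $C$. By Lemma 1, the trace of $\Pi$ on these points determines the outcome on $C$.

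**Curves and tubes.** A *curve* $\Gamma$ runs from the corner $(h+2kJ,h-2kJ)$ of $S$ to the corner $(h,h)$, with $a$ non-increasing and $b$ non-decreasing. Almost surely a given curve contains no point, and the points below it are the trace of a staircase. It thus has an outcome, whose magnetization per site tends to a limit $m(\Gamma)$.

A point of $C$ lies between two curves at distance $\eta$ with probability $O(|C|^2\eta)$. Hence $m(\Gamma)$ is Lipschitz in $\Gamma$. The two extreme curves give the ascending and descending branches of the loop, $m_-$ and $m_+$.

Divide $S$ into $K^2$ square cells of side $\eta=2kJ/K$, where $K>k^2$ is a multiple of $2k$. A *tube* $T$ is a monotone path of $2K-1$ side-adjacent cells joining the two corners.

Let $\underline\Pi$ be the part of $S$ below $T$, and put $\overline\Pi=\underline\Pi\cup T$. A staircase is *in* $T$ if its part in $S$ lies between these two sets. Every staircase is in one of at most $4^K$ tubes.

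Let $m_T$ be the limiting magnetization for $\underline\Pi$. W.h.p., all outcomes in $T$ have magnetization $m_T+O(1/K)$. Constants in this subsection do not depend on $K$, $T$ or $N$.

The *coarse value* of an active site is the interval of the grid $h+\eta\mathbb Z$ that contains $-\tau_i$. The *coarse data* are these values, together with the signs of the inactive spins. They determine the cell of every point. They also determine the outcome of every staircase made of whole cells.

Call a row or column *long* if it contains more than $\sqrt K$ cells of $T$. Call a site *exceptional* if it has a switching field in the range of a long row or column, or has a diagonal point in $T$.

There are $O(\sqrt K)$ long rows and columns, and $T$ crosses each line $a-b=\text{const}$ once. So only $O(\sqrt K)$ coarse values are exceptional. The corresponding switching fields fall in $O(\sqrt K)$ rows and columns, which we also call exceptional.

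**Simple clusters are relays.** Call a cluster *simple* if it has no exceptional site and all its points in $T$ involve the same two sites. Let $\underline\sigma\subseteq\overline\sigma$ be its outcomes for $\underline\Pi$ and $\overline\Pi$. If these coincide, the cluster is constant in $T$.

Otherwise let $z=(a,b)=z(\overline\sigma,\underline\sigma)$, which lies in $T$. Denote its first and second sites by $u$ and $v$, so that

$$a=\alpha_u(\underline\sigma),\qquad b=\beta_v(\overline\sigma).$$

Take a staircase $\Pi$ in $T$ with $z\in\Pi$, and suppose that its outcome $\sigma$ differs from $\overline\sigma$. Then $z'=(a',b')=z(\overline\sigma,\sigma)$ lies in $T\setminus\Pi$. So $z'\ne z$, and the sites of $z'$ are $u$ and $v$ in some order.

- If its second site is $v$, then $b'=b$ and $|a'-a|\ge2J$. The row of $z$ then contains more than $K/k>\sqrt K$ cells of $T$, which makes $v$ exceptional.
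- If its second site is $u$, then $b'=\beta_u(\overline\sigma)$ and $a'=\alpha_v(\sigma)$. Since $u\in\overline\sigma\setminus\underline\sigma$ and $z$ is widest, $a-b'\le a-b$. Since $v\in\overline\sigma\setminus\sigma$ and $z'$ is widest, $a'-b\le a'-b'$. Hence $b=b'$, although these are switching fields of different sites.

Both cases are impossible, so $z\in\Pi$ implies $\sigma=\overline\sigma$. Exchanging up and down shows that $z\notin\Pi$ implies $\sigma=\underline\sigma$. Thus, within the tube, the cluster is a *relay* controlled by the single point $z$.

The outcomes of the staircases made of whole cells identify the cell of $z$. That cell holds no other point of the cluster, since such a point would have first site $v$ and second site $u$, and $u$ would then have a diagonal point in $T$. So the coarse data determine which clusters are relays, and the labels of their points.

Given these data, the relay points are independent. By continuity and positivity of $P$, each is uniform in its cell up to a factor $1+o(1)$ as $K\to\infty$. Define a function $\rho_T$, constant on each cell $c$ of $T$, by

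$$\rho_T(c)=\lim_{N\to\infty}\frac{\#\{\text{relay points in }c\}}{N\eta^2}. \tag{8}$$

It is bounded uniformly in $K$ and $T$, because the mean number of all non-diagonal cluster points in a cell is $O(N\eta^2)$.

**The other clusters are negligible.** Their diagonal points have only polynomially many traces. Partition their non-diagonal points in $T$ into groups: one for each exceptional row, one for each exceptional column, and one for each remaining cell.

Given the coarse data, Lemma 2 applies to each group with weights $0$ and $1$. Indeed, in one column the first sites of a class have the same coarse value, and in one row the second sites do. A group of $Q$ points therefore has $\exp O(\sqrt Q+\ln N)$ traces.

The $O(\sqrt K)$ exceptional groups contain $O(N\eta^2K)$ points in total. By the Cauchy–Schwarz inequality, they contribute $O(K^{-1/4}\sqrt N)$ to the logarithm of the number of traces.

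A point in a remaining cell has non-exceptional sites $u,v$. Condition on the active set and on the coarse values of $u$ and $v$. Their cluster $C$ can fail to be simple in only three ways:

- A third site is exceptional. This has probability $O(K^{-1/2})$ per site.
- A third site forms a point in $T$ with $u$ or $v$. This also has probability $O(K^{-1/2})$ per site, since the rows and columns of $u,v$ are not long.
- Two further sites form a point in $T$. This has probability $O(1/K)$ per pair.

The total probability is $O(|C|^2K^{-1/2})$. Each remaining cell thus holds $O(N\eta^2K^{-1/2})$ points of non-simple clusters. Summing square roots over at most $2K$ cells again gives $O(K^{-1/4}\sqrt N)$.

So, w.h.p., the non-simple clusters have at most

$$\exp O(K^{-1/4}\sqrt N) \tag{9}$$

joint outcomes in $T$.

**Counting the relays.** The joint outcomes of the relays correspond one-to-one to the antichains of their points. An antichain is realized by adding its down-set to $\underline\Pi$. We count antichains by the rectangle method of Deuschel and Zeitouni [15]. Put

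$$F_T=\max_{\Gamma\subset T}\int_\Gamma\sqrt{\rho_T\,|da\,db|}=\max_{\Gamma\subset T}\sum_{c}\sqrt{\rho_T(c)\,\Delta a_c\,\Delta b_c}, \tag{10}$$

where $\Delta a_c,\Delta b_c$ are the absolute increments of $\Gamma$ in the cell $c$. The two maxima agree because a chord is optimal within each cell.

Suppose that $n$ independent points have densities within a factor $1\pm\epsilon$ of uniform. By thinning and rejection sampling, they can be coupled, w.h.p., to contain a uniform sample of size $(1-2\epsilon)n$ and to lie in one of size $(1+2\epsilon)n$. Hence (5) applies to the relay points in any fixed rectangle inside a cell, with an error in the exponent that vanishes as $K\to\infty$.

For a lower bound, take the rectangles spanned by the chords of a maximizing curve. Antichains chosen in these rectangles combine freely into an antichain.

For an upper bound, note that every antichain lies on a curve in $T$. Round the crossings of cell sides by this curve to a mesh $\xi$. The antichain then lies in one of finitely many unions of rectangles, with sides at most $\Delta a_c+2\xi$ and $\Delta b_c+2\xi$. Apply (5) to each rectangle, and let $N\to\infty$ and then $\xi\to0$.

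Together with (9), this shows that the number $R_T$ of outcomes in $T$ satisfies, w.h.p.,

$$\big|N^{-1/2}\ln R_T-\gamma F_T\big|\le\epsilon_K, \tag{11}$$

where $\epsilon_K\to0$ uniformly in $T$.

Let $R(m,\delta)$ count the reachable states at field $h$ whose magnetization per site is within $\delta$ of $m\in[m_-,m_+]$. Put

$$F_K(m,\delta)=\max\{F_T:\ |m_T-m|\le\delta\}.$$

The number of tubes does not depend on $N$. So, for every sufficiently large $K$, w.h.p.

$$\gamma F_K(m,\delta/2)-\epsilon_K\le N^{-1/2}\ln R(m,\delta)\le\gamma F_K(m,2\delta)+2\epsilon_K .$$

The middle term does not involve $K$. Therefore

$$\limsup_KF_K(m,\delta/2)\le\liminf_KF_K(m,2\delta).$$

As $\delta\to0$, both bounds consequently tend to

$$\Sigma(m)=\gamma\lim_{\delta\to0}\ \limsup_{K\to\infty}F_K(m,\delta). \tag{12}$$

This function is upper semicontinuous. Covering $[m_-,m_+]$ by finitely many small intervals also gives $N^{-1/2}\ln R(h)\to\max_m\Sigma(m)$ in probability.

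### 3.3 Reachable Minima and the Magnetization Loop

We first solve the variational problem for dimers. Write the part of a curve in $\Delta$ as

$$a-h=J(t+\zeta(t)),\qquad h-b=J(t-\zeta(t)),\qquad 0\le t\le1,$$

where $\zeta(0)=0$ and $|\dot\zeta|\le1$. Set

$$\ell(\Gamma)=\int_0^1\sqrt{1-\dot\zeta^2}\,dt,\qquad q(\Gamma)=2\int_0^1(1-t)\,\dot\zeta\,dt .$$

Then $\int_{\Gamma\cap\Delta}\sqrt{|da\,db|}=J\ell(\Gamma)$. The fraction of $\Delta$ below $\Gamma$ is $(1+q(\Gamma))/2$.

For any real $x$, we have $\sqrt{1-\dot\zeta^2}+x\dot\zeta\le\sqrt{1+x^2}$, with equality when $\dot\zeta=x/\sqrt{1+x^2}$. Take $x=(1-t)\sinh w$ and integrate. It follows that the curve $\Gamma_w$ defined by the equality maximizes $\ell$ at its own value of $q$.

Evaluating the integrals gives the maximum $\Psi(q)$ in parametric form:

$$\Psi=\frac{w}{\sinh w},\qquad q=\coth w-\frac{w}{\sinh^2w},\qquad -\infty<w<\infty. \tag{13}$$

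The function $\Psi$ is continuous on $[-1,1]$, with $\Psi(0)=1$ and $\Psi(\pm1)=0$.

Continue $\Gamma_w$ outside $\Delta$ along a ray from $(h,h)$, and then along a side of $S$. As $w\to\pm\infty$, it tends to the two extreme curves. By continuity, every $m\in(m_-,m_+)$ equals $m(\Gamma_w)$ for some finite $w$.

**Inside the loop.** A dimer whose point lies in a cell of $T$ outside the exceptional rows and columns is a simple cluster. So $\rho_T$ is bounded below on all such cells inside $\Delta$.

The exceptional rows and columns have total width $O(K^{-1/2})$. By the Cauchy–Schwarz inequality, they contribute $O(K^{-1/4})$ to $\int\sqrt{|da\,db|}$. Using the tubes that contain $\Gamma_w$ in (12), we obtain $\Sigma(m)\ge c\,\ell(\Gamma_w)>0$ for some $c>0$.

**On the loop.** Fix $K$ and a tube. Every outcome contains the state on the ascending branch, and each relay that is up adds at least one up spin to it. So, w.h.p., an outcome counted by $R(m_-,\delta)$ has at most $\delta N$ relays up.

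Fix $\xi>0$. In a cell with $\rho_T>0$, the square of side $\xi$ at the lower left corner contains a positive fraction of $N$ relay points. For small $\delta$, these cannot all be up. All relays that are up then lie within $\xi$ of the lower or left side of the cell.

By (5), this leaves $\exp O(\sqrt{\xi N})$ possibilities at fixed $K$. Cells with $\rho_T=0$ contribute $\exp o(\sqrt N)$. Letting $\delta\to0$ and then $\xi\to0$, and using (9), we get $\Sigma(m_-)=O(K^{-1/4})$. Since $K$ is arbitrary, $\Sigma(m_-)=0$. The upper branch is symmetric.

This completes the proof of the main result.

**Theorem 2.** *Assume (7) on the $d$-dimensional periodic lattice. For every $m\in[m_-,m_+]$ and $\epsilon>0$, and all sufficiently small $\delta>0$, w.h.p.*

$$\big|N^{-1/2}\ln R(m,\delta)-\Sigma(m)\big|<\epsilon ,$$

*where $\Sigma$ is the finite deterministic function (12). It is positive for $m_-<m<m_+$, and $\Sigma(m)\to\Sigma(m_\pm)=0$ as $m\to m_\pm$. Moreover, $N^{-1/2}\ln R(h)\to\max_m\Sigma(m)$ in probability.*

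**Weak coupling.** Let $J\to0$ with $P$ and $h$ fixed, so that $p=O(J)$. At most $(ek)^n$ connected sets of $n$ sites contain a given site. Hence the sum of $|C|^2$ over clusters with at least three sites has mean $O(J^3N)$.

These clusters change differences of magnetization by $O(J^3)$. Given the active set, a pair of active sites puts a point in a given cell with probability $O(\eta^2/J^2)$. So they contribute only $O(J)$ to $\rho_T$.

Each dimer changes the total magnetization by 4. By (4), uniformly in $\Gamma\subset T$,

$$m(\Gamma)=m_-+2\mu\,[1+q(\Gamma)]+o(J^2),$$

$$\int_\Gamma\sqrt{\rho_T\,|da\,db|}=J\sqrt{\rho_0}\;\ell(\Gamma)+o(J)+O(K^{-1/4}).$$

The last term disappears in (12), where $K\to\infty$ at fixed $J$. The inequality $\ell\le\Psi(q)$ now gives an upper bound on $\Sigma(m)$. The curve $\Gamma_w$ with $m(\Gamma_w)=m$ gives the matching lower bound. Since $\Psi$ is uniformly continuous, we arrive at the explicit law.

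**Theorem 3.** *Write $m=\frac12(m_++m_-)+\frac q2(m_+-m_-)$. As $J\to0$, uniformly in $q\in[-1,1]$,*

$$m_+-m_-=4\mu\,(1+o(1)),\qquad \Sigma(m)=\gamma\sqrt{\mu/2}\ \big[\Psi(q)+o(1)\big], \tag{14}$$

*with $\mu$ given by (1), $\gamma$ by (5) and $\Psi$ by (13).*

Equation (14) replaces the parabolic exponent of [3]. That exponent vanishes on a loop of half-width $\sqrt{2\mu(1-m_0^2)}$, which is of order $J$. The actual half-width is asymptotic to $2\mu$, of order $J^2$, in line with the overestimate found in [4]. The same $\mu$ still governs the count, but the field reaches only $\exp[(\gamma+o(1))\sqrt{\mu N/2}]$ of the exponentially many minima.

Thus, under (7), the hysteresis loop is exactly the marginal curve for the number of minima that the magnetization process can visit. The formula for $\Sigma$ is explicit only at weak coupling, and $\gamma$ is not known in closed form. When the active sites percolate, only the bounds of Theorem 1 are proved here, and whether the scale $\sqrt N$ persists remains open.
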